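\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\CW}{\mathrm{CW}}

\begin{document}
\allowdisplaybreaks

\title{\bf The distortion of voting with logarithmically many queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ranking shows which alternatives a voter prefers, but not by how much, and an election based on rankings alone may therefore have very poor social welfare. The resulting {\em distortion} can be reduced by asking each voter for a few of her numerical values. For deterministic mechanisms and $m$ alternatives, it was known that $O(\log^2 m)$ such queries per voter suffice for constant distortion, and that $\Omega(\log m)$ are necessary. In this paper, we close this gap. We prove that distortion $D$ requires exactly $\Theta(\log m/\log D)$ queries per voter, for every $D$ between $1+m^{-1/3}$ and $m$. In particular, $\Theta(\varepsilon^{-1}\log m)$ queries are necessary and sufficient to come within a factor $1+\varepsilon$ of the optimal welfare. Our mechanism partitions the voters into weighted districts and visits them one at a time, directing its queries to the alternatives about which the earlier districts have left the most doubt. We also show that some such coordination is unavoidable: if every voter is questioned in isolation, constant distortion requires $\Theta(\log^2 m)$ queries.
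\end{abstract}

\section{Introduction}\label{sec:intro}

Whenever a group of people must agree on a common decision, somebody has to choose what they will be asked. The usual answer is a ranking of the available options. Comparing two options is a familiar task, whereas attaching a number to each of them may take real effort. For instance, a resident can quickly say which of two public projects she prefers, but may need to study a project in detail before she can say what it is worth to her.

The {\em social welfare} of a decision, however, is the sum of exactly these numbers. The worst-case factor by which a voting rule misses the optimal welfare is called its {\em distortion} \citep{PR06}. With rankings alone, every deterministic rule has distortion $\Omega(m^2)$ for $m$ alternatives, even when the values of each voter sum to one \citep{CNPS17}. \citet{ABFV21} proposed a middle ground, in which the voters submit their rankings and are then asked for the values of a few selected alternatives. This leads to the following question:
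\begin{center}
\emph{How many values must each voter disclose for the outcome to be nearly optimal?}
\end{center}

\citet{ABFV21} showed that $O(\log^2 m)$ queries per voter are enough for constant distortion. Their mechanism runs $O(\log m)$ binary searches on every ranking, one for each order of magnitude that a value may have. They also proved a lower bound of $\Omega(\log m/\log\log m)$, which \citet{CF24} raised to $\Omega(\log m)$. To the best of our knowledge, it has remained open whether the second logarithmic factor is needed.

\subsection{Our Setting and Contribution}
We work in the model of \citet{ABFV21}. Voters have non-negative values for the alternatives. A deterministic mechanism sees their rankings, adaptively asks {\em value queries}, and elects one alternative. Its cost is the largest number of queries put to any single voter. We distinguish between {\em general} mechanisms, in which a query may depend on all earlier answers, and {\em isolated} mechanisms, in which the queries put to a voter do not depend on the answers of the others.

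In \cref{sec:general}, we give a mechanism that achieves any target distortion $D>1$ with at most
\[
1+\frac{7\ln(em)}{\ln D}
\]
queries per voter, regardless of the number of voters. We then prove a matching lower bound for all $1+m^{-1/3}\le D\le m$, which holds even for unit-sum values. Thus the second logarithmic factor can be removed, and the distortion can at the same time be brought arbitrarily close to $1$. In \cref{sec:isolated}, we show that isolated mechanisms need $\Theta(\log^2 m/\log D)$ queries. The binary-search mechanism is therefore optimal in its class, and any asymptotic improvement over it has to use the answers of some voters to choose the queries of others. \cref{tab:overview} summarizes these bounds.

\begin{table}[t]
\centering
\begin{tabular}{l|ll|ll}
\toprule
 & \multicolumn{2}{c|}{previous work (constant $D$)} & \multicolumn{2}{c}{this paper} \\
type & lower bound & upper bound & tight bound & range \\
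\midrule
general & $\Omega(\log m)$ & $O(\log^2 m)$ & $\Theta(\log m/\log D)$ & $1+m^{-1/3}\le D\le m$ \\
isolated & $\Omega(\log m)$ & $O(\log^2 m)$ & $\Theta(\log^2 m/\log D)$ & $2\le D\le m^{1/3}/9$ \\
\bottomrule
\end{tabular}
\caption{The number of value queries per voter that deterministic mechanisms need for distortion $D$ with $m$ alternatives. The earlier lower bound is due to \citet{CF24}, and the earlier upper bound to \citet{ABFV21}.}
\label{tab:overview}
\end{table}

We borrow the notion of districts from the analysis of district-based elections by \citet{FMV20}. They split the voters into weighted districts, establish a guarantee within each district, and then bound the welfare of the optimal alternative district by district, charging it to the districts carried by the winner. We use districts of our own choosing: a district consists of the voters who share a favorite alternative, and its weight is their total value for that alternative. The lower bounds of \citet{FMV20} exhibit an obstacle similar to ours. If nothing but a local winner leaves each district, a good alternative can be overlooked everywhere, and the loss grows linearly with the number of districts. We let each district hand a record of its remaining uncertainty to the next one, whose queries concentrate on the alternatives that are most at risk of being overlooked. As a result, the additive error summed over {\em all} districts is controlled by the weight of a {\em single} district, and the winner pays for that.

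\subsection{Related Work}
Distortion was introduced by \citet{PR06}, and bounds for purely ordinal rules were developed by \citet{CP11}, \citet{BCH15} and \citet{CNPS17}, among others; see the survey of \citet{AFSV21}. A different way to relax the ordinal model is to limit the number of bits that each voter sends \citep{MPSW19,MSW20}. Trade-offs between communication, rounds and distortion have recently been studied for metric preferences as well \citep{CCW26}.

The works closest to ours are those on value queries. \citet{ABFV21} obtained distortion $O(m^{1/(k+1)})$ with $O(k\log m)$ queries per voter, and later studied the analogous question for matching \citep{ABFV22a}. For a constant number $\lambda$ of queries, \citet{ABFV22b} proved a lower bound of $\Omega(m^{1/\lambda})$, and \citet{ES25} matched it with an upper bound of $O(\min\{n,m\}^{1/\lambda})$ for $n$ voters. The factor hidden in the latter bound grows with $\lambda$, so it does not yield constant distortion. For constant $\lambda$ their result is sharper than ours, which only gives $m^{O(1/\lambda)}$; our contribution concerns small distortion. Our lower bound for general mechanisms uses layered instances of the kind found in \citep{ABFV21,ABFV22b,CF24}. For constant $D$ and unrestricted values it recovers the bound of \citet{CF24}, and we include it in order to cover the whole range of $D$ and unit-sum values.

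The study of distortion under districts was continued by \citet{FV24} for normalized values, and by \citet{AFV22} and \citet{AKN25} for metric preferences. In these papers the districts are a constraint imposed on the mechanism, while here they are a tool for designing it.

We also rely on two classical techniques. The record passed between districts is a vector of multiplicative weights \citep{LW94}, and its analysis resembles the method of pessimistic estimators \citep{R88}. Approximating a monotone function on geometrically growing intervals goes back at least to \citet{B87}. Our main technical step is to refine such intervals adaptively, so that an exponential moment of the error is bounded at the cost of only logarithmically many further queries.

\section{Preliminaries}\label{sec:prelim}
We first describe the model and the quantities that a mechanism can infer from its queries.

\subsection{Elections and Queries}
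An {\em election} consists of
\begin{itemize}
\item a set $\calM$ of $m\ge 2$ {\em alternatives} and a set $\calN$ of $n$ {\em voters};
\item a {\em value} $v_i(a)\ge 0$ for each voter $i$ and alternative $a$;
\item a strict {\em ranking} $\succ_i$ of $\calM$ for each voter $i$, such that $a\succ_i b$ implies $v_i(a)\ge v_i(b)$.
\end{itemize}
The values are {\em unit-sum} if $\sum_a v_i(a)=1$ for every $i$. We do not assume this unless we say so. The first alternative in $\succ_i$ is the {\em favorite} of $i$, and $\tau_i$ denotes her value for it.

A {\em mechanism} receives the rankings, makes a sequence of queries, and outputs an alternative. A query names a voter $i$ and an alternative $a$, and its answer is $v_i(a)$. All mechanisms in this paper are deterministic and must handle any number of voters. A mechanism is {\em isolated} if the next query put to a voter, including the decision whether to ask one at all, depends only on the rankings of all voters and on her own earlier answers. Its output may still depend on all answers.

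\subsection{Social Welfare and Distortion}
The {\em social welfare} of alternative $a$ is $\SW(a)=\sum_{i\in\calN}v_i(a)$. A mechanism has {\em distortion} at most $D$ if, in every election with $m$ alternatives, its output $z$ satisfies
\[
\max_{a\in\calM}\SW(a)\le D\cdot\SW(z).
\]

Suppose that every voter has been asked about her favorite. Let $U_i(a)$ be the smallest answer that $i$ has given about $a$ or an alternative ranked above $a$. Let $L_i(a)$ be her largest answer about $a$ or an alternative ranked below $a$, and $0$ if there is none. Then $L_i(a)\le v_i(a)\le U_i(a)$. We call
\[
\CW(a)=\sum_{i\in\calN}L_i(a)\le \SW(a)
\]
the {\em certified welfare} of $a$.

\subsection{Districts}
For each $d\in\calM$, the {\em district} $\calN_d$ is the (possibly empty) set of voters whose favorite is $d$. Its {\em weight} is $w_d=\sum_{i\in\calN_d}\tau_i$, and we set $W=\max_d w_d$. This defines a weighted district-based election in the sense of \citet{FMV20}: alternative $d$ carries $\calN_d$ unanimously, and the overall winner carries weight $W$. Once the favorites have been queried we have $\CW(d)\ge w_d$ for all $d$, and therefore
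\begin{align}\label{eq:base}
\max_{a\in\calM}\CW(a)\ge W \qquad\text{and}\qquad \sum_{i\in\calN}\tau_i\le mW.
\end{align}

\subsection{An example}
Consider three voters with favorites $a$, $b$ and $c$, respectively, who all rank a fourth alternative $o$ second. Each has value $1$ for her favorite, $0.9$ for $o$, and $0$ for the rest. There are three non-empty districts of weight $1$. Their local winners have welfare $1$, while $\SW(o)=2.7$.

Suppose that each voter is asked about the first and third alternatives in her ranking. Then $U_i(o)-L_i(o)=1$ for all $i$. Within any one district, this uncertainty is no larger than $W$. It is harmful only because all three districts leave it on the {\em same} alternative. If the later districts had been told where the earlier ones left their uncertainty, they could have spent a query on $o$. The mechanism of the next section does this systematically.

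\section{The Power of Districts for General Mechanisms}\label{sec:general}
In this section we determine the number of queries that general mechanisms need. Fix a parameter $\kappa>0$, and let
\begin{align}\label{eq:eta}
\eta=\frac{\ln(em)}{\kappa(1+\kappa)}.
\end{align}

We first describe how one voter $i$ with $\tau_i>0$ is questioned, given a probability distribution $p$ over the alternatives. Number the alternatives $1,\dots,m$ in the order of her ranking. Let $p_y$ be the probability of the alternative in position $y$, and let $u_y$ be her value for it divided by $\tau_i$. We add a dummy position with $u_{m+1}=0$, so that $1=u_1\ge\dots\ge u_{m+1}=0$. For $y\le m$, let
\[
P(y)=\frac1m+p_1+\dots+p_y.
\]
A position is {\em known} if it is $1$, or $m+1$, or has been queried. A {\em gap} is a pair $(s,t)$ of known positions such that $s<t$ and no known position lies strictly between them. Its {\em mass} and its {\em drop} are
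\[
\mu(s,t)=\sum_{s<y<t}p_y \qquad\text{and}\qquad \Delta(s,t)=u_s-u_t.
\]
The gap is {\em safe} if
\begin{align}\label{eq:safe}
\mu(s,t)\cdot e^{(1+\kappa)\eta\Delta(s,t)}\le\kappa P(s).
\end{align}
All these quantities can be computed from the answers received so far.

\begin{definition}[Interview]\label{def:interview}
The {\em interview} of a voter with respect to $p$ has two phases.
\begin{enumerate}
\item Start with $s=1$. While some $t\le m$ satisfies $P(t)>(1+\kappa/2)P(s)$, query the smallest such $t$ and set $s=t$.
\item While some gap $(s,t)$ is not safe, {\em split} it by querying the smallest $y>s$ such that $p_{s+1}+\dots+p_y\ge\mu(s,t)/2$.
\end{enumerate}
\end{definition}

A gap that is not safe has positive mass, so the position queried in the second phase lies strictly inside it. Hence the interview terminates, and at that point all gaps are safe.

\begin{definition}[Sequential Districts]\label{def:SD}
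Ask every voter about her favorite, and compute the weights of the districts. If $W=0$, output any alternative. Otherwise, number the districts $1,\dots,m$ arbitrarily and set $E_0(a)=0$ for all $a\in\calM$. For $d=1,\dots,m$:
\begin{enumerate}
\item Let $p(a)$ be proportional to $\exp(\eta E_{d-1}(a)/W)$.
\item Interview every voter $i\in\calN_d$ with $\tau_i>0$ with respect to $p$.
\item For all $a\in\calM$, set $E_d(a)=E_{d-1}(a)+\sum_{i\in\calN_d}\big(U_i(a)-(1+\kappa)L_i(a)\big)$.
\end{enumerate}
Finally, output an alternative with maximum certified welfare.
\end{definition}

The number $E_d(a)$ measures how much welfare $a$ might have in the first $d$ districts beyond $1+\kappa$ times its certified welfare there. The voters of one district can be interviewed in parallel, and the mechanism uses polynomially many arithmetic operations and exponentiations.

The idea behind the following theorem is that a gap can hide value only if the values drop across it. In that case the alternatives above the gap have certified value, and condition \eqref{eq:safe} ensures that this pays for what is hidden. Making a gap safe takes many queries only when its drop is large, and the drops add up to $1$.

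\begin{theorem}\label{thm:upper}
For every $D>1$, Sequential Districts with $\kappa=\sqrt D-1$ has distortion at most $D$ and makes at most $1+7\ln(em)/\ln D$ queries per voter.
\end{theorem}

\begin{proof}
If $W=0$ then all values are zero, so assume that $W>0$. We first count the queries. We then prove a guarantee for one voter, extend it to one district, and finally combine the districts.

\paragraph{The number of queries.}
Fix a voter who is interviewed. We have $P(1)\ge 1/m$ and $P(m)=1+1/m$. Each query of the first phase multiplies $P(s)$ by more than $1+\kappa/2$, so this phase makes at most $\ln(m+1)/\ln(1+\kappa/2)$ queries. By the choice of the queried positions, every gap $(s,t)$ at the end of the phase satisfies
\[
\mu(s,t)=P(t-1)-P(s)\le\frac{\kappa}{2}P(s).
\]

Assign {\em depth} $1$ to these gaps. When a gap of depth $h$ is split, its two {\em children} get depth $h+1$. Each child has at most half the mass of its parent, and $P$ is non-decreasing. By induction, a gap $(s,t)$ of depth $h$ satisfies $\mu(s,t)\le2^{-h}\kappa P(s)$. If this gap is split, then it violates \eqref{eq:safe}, so $e^{(1+\kappa)\eta\Delta(s,t)}>2^h$. That is,
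\begin{align}\label{eq:depth}
h<\frac{(1+\kappa)\eta}{\ln2}\cdot\Delta(s,t).
\end{align}

Call a gap {\em terminal} if it is split but neither of its children is. Every gap that is split is terminal or is an ancestor of a terminal gap, and a gap of depth $h$ has $h-1$ ancestors. Hence the number of splits is at most the sum of the depths of the terminal gaps. No terminal gap is an ancestor of another, so their intervals overlap only at endpoints, and their drops sum to at most $u_1-u_{m+1}=1$. By \eqref{eq:depth} and \eqref{eq:eta}, the second phase makes at most
\[
\frac{(1+\kappa)\eta}{\ln 2}=\frac{\ln(em)}{\kappa\ln2}
\]
queries. Now, $\ln(1+\kappa/2)\ge\frac12\ln(1+\kappa)=\frac14\ln D$ and $\kappa\ge\ln(1+\kappa)=\frac12\ln D$. Including the query about her favorite, the voter answers at most
\[
1+\Big(4+\frac{2}{\ln2}\Big)\frac{\ln(em)}{\ln D}\le1+\frac{7\ln(em)}{\ln D}
\]
queries.

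\paragraph{One voter.}
Let $i$ be interviewed with respect to $p$, and define $g_i(a)=\big(U_i(a)-(1+\kappa)L_i(a)\big)/\tau_i$ at the end of her interview. We claim that
\begin{align}\label{eq:voter}
\sum_{a\in\calM}p(a)\,e^{\eta g_i(a)}\le1+\frac1m.
\end{align}
Let $\overline u_y$ and $\underline u_y$ be the values of $U_i/\tau_i$ and $L_i/\tau_i$ at position $y$. Both equal $u_y$ if $y$ is known. If $y$ lies strictly inside the gap $(s,t)$, then $\overline u_y=u_s$ and $\underline u_y=u_t$. Write $f(x)=e^{-\kappa\eta x}$. In what follows, sums over $(s,t)$ range over the final gaps, and $\mu$ and $\Delta$ refer to the gap in question. We have
\begin{align}\label{eq:split}
\sum_{a\in\calM}p(a)\,e^{\eta g_i(a)}
=\sum_{y=1}^m p_y f(\underline u_y)\,e^{\eta(\overline u_y-\underline u_y)}
=\sum_{y=1}^m p_y f(\underline u_y)+\sum_{(s,t)}f(u_t)\,\mu\,\big(e^{\eta\Delta}-1\big).
\end{align}

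Consider the first term. For every position $y$, the gaps with $s\ge y$ lead from the first known position at or after $y$ to the dummy position. By telescoping,
\[
1-f(\underline u_y)=\sum_{(s,t):\,s\ge y}\big(f(u_t)-f(u_s)\big).
\]
We multiply by $p_y$ and sum over $y$. Since $p_1+\dots+p_s=P(s)-1/m$, and since the differences $f(u_t)-f(u_s)$ over all gaps sum to $f(0)-f(1)\le1$, we obtain
\begin{align}\nonumber
\sum_{y=1}^m p_y f(\underline u_y)
&=1-\sum_{(s,t)}\Big(P(s)-\frac1m\Big)\big(f(u_t)-f(u_s)\big)\\\label{eq:first}
&\le1+\frac1m-\sum_{(s,t)}f(u_t)\,P(s)\big(1-e^{-\kappa\eta\Delta}\big).
\end{align}

For the second term, recall that $x\le e^x-1\le xe^x$ for $x\ge0$. Every final gap satisfies \eqref{eq:safe}, and thus
\begin{align}\label{eq:second}
\mu\big(e^{\eta\Delta}-1\big)\le\mu\,\eta\Delta\,e^{\eta\Delta}
\le P(s)\,\kappa\eta\Delta\,e^{-\kappa\eta\Delta}
\le P(s)\big(1-e^{-\kappa\eta\Delta}\big).
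\end{align}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:split} proves \eqref{eq:voter}.

\paragraph{One district.}
Fix a district $d$ and let $p$ be the distribution used in it. Voters with $\tau_i=0$ have $U_i=L_i=0$, so we omit them from the sums below. For every $a\in\calM$,
\[
\frac{E_d(a)-E_{d-1}(a)}{W}=\sum_{i\in\calN_d}\frac{\tau_i}{W}\,g_i(a).
\]
The coefficients $\tau_i/W$ sum to $w_d/W\le1$. Placing the remaining weight on $0$ and using the convexity of the exponential function, we get
\[
\exp\Big(\eta\,\frac{E_d(a)-E_{d-1}(a)}{W}\Big)\le1-\frac{w_d}{W}+\sum_{i\in\calN_d}\frac{\tau_i}{W}\,e^{\eta g_i(a)}.
\]
All voters of the district are interviewed with respect to the same $p$. Averaging over $a$ and applying \eqref{eq:voter} to each of them gives the local guarantee
\begin{align}\label{eq:district}
\sum_{a\in\calM}p(a)\exp\Big(\eta\,\frac{E_d(a)-E_{d-1}(a)}{W}\Big)\le1+\frac{w_d}{mW}\le1+\frac1m.
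\end{align}

\paragraph{All districts.}
Let $\Phi_d=\sum_{a\in\calM}\exp(\eta E_d(a)/W)$. By the choice of $p$, the left-hand side of \eqref{eq:district} equals $\Phi_d/\Phi_{d-1}$. As $\Phi_0=m$, it follows that $\Phi_m\le m(1+1/m)^m\le em$. In particular, each term of $\Phi_m$ is at most $em$, so for every $a\in\calM$,
\[
E_m(a)\le\frac{W\ln(em)}{\eta}=\kappa(1+\kappa)W.
\]
By the definition of $E_m$, this implies that
\begin{align}\label{eq:all}
\SW(a)\le\sum_{i\in\calN}U_i(a)\le(1+\kappa)\,\CW(a)+\kappa(1+\kappa)W.
\end{align}
The output $z$ satisfies $\CW(z)\ge\CW(a)$, and also $\CW(z)\ge W$ by \eqref{eq:base}. Therefore,
\[
\SW(a)\le(1+\kappa)^2\,\CW(z)\le D\cdot\SW(z)
\]
for every alternative $a$, as desired.
\end{proof}

Inequality \eqref{eq:all} says more than is needed for choosing a winner, as it approximates the welfare of all alternatives at once. Taking $D=1+\varepsilon$ in \cref{thm:upper} answers the question of the introduction.

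\begin{corollary}\label{cor:eps}
For every $\varepsilon\in(0,1]$, distortion $1+\varepsilon$ can be achieved with $O(\varepsilon^{-1}\log m)$ queries per voter.
\end{corollary}

The mechanism can also serve as the local rule when districts are imposed from outside. Suppose that the values are unit-sum, there are $k$ districts of equal size, and an alternative that wins the most districts is elected. \citet[Theorem 3.1]{FMV20} show that a local rule with distortion $\gamma$ then yields overall distortion at most $\gamma+\gamma^2mk/(\gamma+1)$. Hence $O(\varepsilon^{-1}\log m)$ queries per voter give distortion at most $(1+\varepsilon)^2(1+mk/2)$, nearly matching the bound of $1+mk/2$ that they obtain when all values are known.

We next show that the number of queries in \cref{thm:upper} is optimal up to a constant factor. In the instance below, many levels of the rankings contribute equally to the welfare, and a mechanism with few queries must leave some level largely unexamined.

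\begin{theorem}\label{thm:lower}
Let $1+m^{-1/3}\le D\le m$. Every mechanism with distortion at most $D$ makes at least $\ln m/(90\ln D)$ queries to some voter in the worst case, even if the values are unit-sum.
\end{theorem}

\begin{proof}
Let $x=\ln m/(15\ln D)$, so that the claimed bound is $x/6$. We distinguish between two cases.

\paragraph{Case I: $x<6$.}
It suffices to show that at least one query is needed. Take $m$ voters with distinct favorites, and let $z$ be the output of a mechanism that makes no queries. Give the voter whose favorite is $z$ value $1/m$ for every alternative. Give each other voter value $1$ for her favorite and $0$ for the rest. Then $\SW(z)=1/m$, while any other alternative has welfare $1+1/m$. The ratio is $m+1>D$.

\paragraph{Case II: $x\ge6$.}
Let $r=\lfloor x\rfloor-1\ge 5$ and $c=5(D-1)$. Define integers $q_0>\dots>q_r$ by $q_r=2$ and $q_{j-1}=q_j+\lceil cq_j\rceil$. Since $q_{j-1}+1/c\le(1+c)(q_j+1/c)$, we have $q_j\le(1+c)^{r-j}(2+1/c)$. Using $1/c\le m^{1/3}/5$ and $1+c\le D^5$, we obtain
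\[
\sum_{j=0}^r q_j\le\Big(\frac2c+\frac1{c^2}\Big)(1+c)^{r+1}\le m^{2/3}D^{5x}=m.
\]
We can thus choose disjoint sets $A_0,\dots,A_r\subseteq\calM$ with $|A_j|=q_j$.

There is one voter for each tuple $(a_0,\dots,a_r)\in A_0\times\dots\times A_r$. She ranks $a_0\succ\dots\succ a_r$ above all other alternatives, has value $q_j$ for $a_j$, and has value $0$ for the rest. Every voter will have the same total value throughout the proof, so dividing by it makes the values unit-sum. An alternative in $A_j$ receives value $q_j$ from $n/q_j$ voters. Hence every alternative in $A_0\cup\dots\cup A_r$ has welfare $n$, and every other alternative has welfare $0$.

Suppose that the mechanism makes at most $r/2-1$ queries per voter on this election, and let $z$ be its output. Each voter has at least $r/2+2$ levels $j\in\{0,\dots,r\}$ for which she is not asked about $a_j$. Call the smallest of them her {\em spare} level $j'$, and call those with $j\ge j'+2$ {\em free}. Every voter has at least $r/2$ free levels.

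For $j\ge1$ and $a\in A_j$, let $\phi(a)$ be the fraction of the voters with $a_j=a$ for whom level $j$ is free. The average number of free levels per voter is
\[
\sum_{j=1}^r\sum_{a\in A_j}\frac{\phi(a)}{q_j}\ge\frac r2.
\]
The coefficients $1/q_j$ in this sum add up to $r$, and the term of $z$, if there is one, is at most $1/2\le r/4$. Therefore, there are $j\ge 1$ and $o\in A_j\setminus\{z\}$ with $\phi(o)\ge1/4$.

Let $\delta=q_{j-1}-q_j=\lceil cq_j\rceil$. For each voter with $a_j=o$ for whom $j$ is free, increase her value for $o$ by $\delta$, and decrease her value at her spare level $j'$ by $\delta$. Her total value is unchanged. Her values also remain consistent with her ranking: levels $j'+1$ and $j-1$ are not modified, the new value of $o$ is $q_{j-1}$, and
\[
q_{j'}-\delta\ge q_{j'}-\lceil cq_{j'+1}\rceil=q_{j'+1}.
\]
None of the modified values was queried, so the mechanism runs as before and outputs $z$. Now $\SW(z)\le n$, whereas
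\[
\SW(o)\ge n+\frac14\cdot\frac n{q_j}\cdot cq_j=\Big(1+\frac54(D-1)\Big)n>Dn.
\]
This contradicts the bound on the distortion. Hence some voter is asked more than $r/2-1>x/2-2\ge x/6$ queries.
\end{proof}

\section{Isolated Mechanisms and Binary Search}\label{sec:isolated}
Sequential Districts lets the answers of one district shape the queries of the next. In practice it would be more convenient to question all voters independently, for example through a single adaptive questionnaire. We now show that this convenience costs exactly a logarithmic factor. The upper bound is the binary-search mechanism of \citet{ABFV21}, whose short analysis we repeat in our notation. The lower bound hides a good alternative below the scattered favorites of its supporters, as in the instances of \citet{FMV20}, and surrounds it with decoys that an isolated interview cannot tell apart from it.

\begin{theorem}\label{thm:isolated}
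Let $m\ge2^{24}$ and $2\le D\le m^{1/3}/9$. The number of queries per voter that isolated mechanisms need for distortion at most $D$ is $\Theta(\log^2m/\log D)$.
\end{theorem}

\begin{proof}
We treat the two directions in turn.

\paragraph{Upper bound.}
Let $\rho=\sqrt D$ and $J=\lceil\log_\rho(m/(\rho-1))\rceil=O(\log m/\log D)$. Ask each voter $i$ about her favorite. Then, for $j=1,\dots,J$, use binary search to find and query the last alternative in her ranking with value at least $\tau_i\rho^{-j}$. This mechanism is isolated and makes $O(J\log m)$ queries per voter. It guarantees that $v_i(a)\le\rho L_i(a)+\tau_i\rho^{-J}$ for all $i$ and $a$. Let the output $z$ maximize the certified welfare. By \eqref{eq:base}, for every $a\in\calM$,
\[
\SW(a)\le\rho\,\CW(a)+\rho^{-J}mW\le(2\rho-1)\,\CW(z)\le D\cdot\SW(z).
\]

\paragraph{Lower bound.}
Set
\[
K=9D,\qquad r=\Big\lfloor\frac{\ln m}{3\ln K}\Big\rfloor\ge1,\qquad B=\lfloor m^{1/3}\rfloor\ge2^8,\qquad R=\lceil2K^r\rceil\ge 8.
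\]
Consider an isolated mechanism that makes at most $\lambda\le\frac r4\log_2B$ queries per voter. We show that its distortion exceeds $D$. This suffices, because $r\log_2B=\Omega(\log^2m/\log D)$ for $D\ge2$.

We divide the first $rB$ positions of a ranking into $r$ consecutive {\em blocks} of length $B$, and write $(j,y)$ for the $y$-th position of block $j$. To each such position we assign its own set of $R$ alternatives. These sets can be taken to be disjoint, since $R\le3m^{1/3}$ and $3r\le K^r\le m^{1/3}$ give $rBR\le m$. There is one voter for each way of filling all $rB$ positions from their respective sets. She ranks the remaining alternatives afterwards in a fixed order. These rankings stay fixed for the rest of the proof.

For $\mathbf{x}=(x_1,\dots,x_r)\in\{1,\dots,B\}^r$, the {\em staircase} $F_{\mathbf{x}}$ assigns to position $(j,y)$ the value
\[
F_{\mathbf{x}}(j,y)=\begin{cases}K^{r-j+1}&\text{if }y<x_j,\\ K^{r-j}&\text{if }y\ge x_j,\end{cases}
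\]
and assigns $0$ to all later positions. It is non-increasing along the ranking. If a voter has values $F_{\mathbf{x}}$, then by isolation her queries are determined by $\mathbf{x}$. We say that she {\em hits} block $j$ if she is asked about position $(j,x_j)$, and that she {\em misses} it otherwise.

Fix a voter. Over all $\mathbf{x}$, each query has at most two possible answers, so she has at most $2^\lambda$ possible transcripts. If she hits block $j$, then $x_j$ can be read off the transcript: it is the smallest $y$ such that $(j,y)$ was queried with answer $K^{r-j}$. A vector $\mathbf{x}$ is thus determined by the transcript, the set of blocks hit, and its coordinates in the missed blocks. Consequently, the number of vectors for which she hits at least $r/2$ blocks is at most
\[
2^\lambda\cdot2^r\cdot B^{r/2}\le B^r\cdot2^r B^{-r/4}\le B^r\cdot2^{-r}\le\frac{B^r}2.
\]
So, for uniformly random $\mathbf{x}$ and $j$, she misses block $j$ with probability at least $1/4$. Averaging over the voters, we can fix $\mathbf{x}$ and $j$ such that at least $n/4$ voters would miss block $j$ if their values were $F_{\mathbf{x}}$.

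Partition the voters into $R$ groups of size $n/R$ according to the alternative that they place in position $(j,x_j)$. In at least two groups, a fraction of at least $1/8$ would miss block $j$. Indeed, otherwise the overall fraction would be less than $1/8+1/R\le1/4$. Let $o$ and $o'$ be the alternatives of two such groups. Give the values $F_{\mathbf{x}}$ to the voters of these two groups, and value $0$ for every alternative to all other voters. Let $z$ be the output of the mechanism. By symmetry, we may assume that $z\ne o$.

Now, for each voter in the group of $o$ who misses block $j$, raise her value for $o$ from $K^{r-j}$ to $K^{r-j+1}$. This is consistent with her ranking, as the preceding position, if there is one, has value $K^{r-j+1}$. No modified value was queried, so the output is still $z$, and
\[
\SW(o)\ge\frac18\cdot\frac nR\cdot K^{r-j+1}.
\]
For the welfare of $z$, there are three possibilities:
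\begin{itemize}
\item If $z=o'$, then $\SW(z)=\frac nR\cdot K^{r-j}$.
\item If $z$ belongs to the set of a position other than $(j,x_j)$, then exactly $2n/R^2$ voters of the two groups place it in that position. Hence $\SW(z)\le\frac{2n}{R^2}\cdot K^r\le\frac nR$.
\item Otherwise, $\SW(z)=0$.
\end{itemize}
In all cases $\SW(z)\le\frac nR\cdot K^{r-j}$, and so $\SW(o)>D\cdot\SW(z)$ because $K/8>D$.
\end{proof}

\section{Conclusion and Possible Extensions}\label{sec:future}
We have determined, up to a constant factor, how many value queries per voter a deterministic mechanism needs for any target distortion between $1+m^{-1/3}$ and $m$. Constant distortion takes $\Theta(\log m)$ queries when information can pass from one district to the next, and $\Theta(\log^2m)$ when every voter is questioned on her own. We have not optimized the constants, and it would be interesting to find a single bound that also recovers the exact exponent of \citet{ES25} for a constant number of queries.

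The most natural remaining question concerns the amount of coordination. After asking about the favorites, our mechanism visits up to $m$ districts in sequence, and \cref{thm:isolated} rules out only the complete absence of coordination. We do not know the smallest number of stages with which $O(\log m)$ queries still give constant distortion.

Finally, our lower bounds use many voters, and the one for isolated mechanisms uses values that are not unit-sum. Both also rely on the mechanism being deterministic. The right bounds for electorates much smaller than the set of alternatives, and for randomized mechanisms, may well be different.

\end{document}
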